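# Absence of collapsed phases of semi-stiff ISAW polymers on an inhomogeneous lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study semi-stiff interacting self-avoiding walks on a square lattice from which a random fraction $1-p$ of the sites has been removed. Simulations have indicated that such impurities eliminate the crystal phase of the model but leave a globule phase. We prove that neither phase survives. For every $p_c<p<1$, and every strength of attraction and stiffness, the monomer density of a walk of length $n$ tends to zero uniformly over all squares whose side exceeds a power of $\log n$. In particular, the squared radius of gyration is at least of order $n\sqrt{(1-p)\log\log n}$. The proof is an Imry–Ma argument at fixed chain length. It rests on a construction that cuts a polymer along a closed curve in the diluted lattice and reconnects it at a cost proportional to the length of the curve.

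**Keywords:** polymer collapse, quenched dilution, self-avoiding walks, Imry–Ma phenomenon

## 1 Introduction

A long polymer in a poor solvent is expected to form a droplet of positive density, so that in two dimensions a chain of $n$ monomers has size of order $\sqrt n$. The interacting self-avoiding walk (ISAW) models this by rewarding contacts between monomers. Rewarding straight segments as well gives the semi-stiff ISAW, for which simulations find two collapsed phases, an isotropic globule and an anisotropic crystal [1, 2].

Bradly and Owczarek [3] simulated this model on the square lattice with random impurities, at lengths up to $1024$. They concluded that any density of impurities removes the crystal phase in the limit of long chains. They found one remaining collapsed phase and presumed that its size is still of order $\sqrt n$, although their data could not verify this. In a later study of self-avoiding trails [4] they measured effective size exponents above $1/2$. There they raised the possibility that impurities also destroy the globule, and left the question open. On the rigorous side, Lacoin [5] proved that any bond dilution of the square lattice makes the quenched connective constant of the non-interacting walk strictly smaller than the annealed one. That result concerns the number of walks and gives no bound on their size.

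A collapsed polymer is a dense phase coexisting with the empty lattice. The argument of Imry and Ma [6] suggests that disorder forbids such coexistence in two dimensions. For spin systems this was proved by Aizenman and Wehr [7] and made quantitative by Dario, Harel and Peled [8]. Their theorems require that changing the boundary condition of a box costs at most a constant times its perimeter. They do not apply to a polymer, which must remain a single self-avoiding path of fixed length and must avoid the impurities.

In this paper we prove that the diluted model has no collapsed phase of either kind. The result, Theorem 1, holds at all positive temperatures and for every impurity density strictly between $0$ and $1-p_c$. Since the crystal phase is collapsed, this proves its disappearance, as found numerically in [3]. It also excludes the globule, and so settles for walks the question raised in [4].

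Several ingredients have precedents. We use the thinning identity and change of measure of [5], and a covering by boxes of many scales as in [8]. Monomers are stored in polygons confined to boxes, an idea used on the homogeneous lattice in [9]. The routing step in Lemma 3 is a case of the disc theorem of Robertson and Seymour [10], which we prove directly in order to control the length of the paths. The new steps are the reconnection of a polymer at perimeter cost for all $p>p_c$, and the exchange of monomers between boxes at fixed $n$.

## 2 Model and rewiring

Each site of $\mathbb Z^2$ is independently *open* with probability $p$ and *closed* (an impurity) otherwise. We write $\mathbb P$ and $\mathbb E$ for probability and expectation over the impurities, and $p_c\approx0.593$ for the site percolation threshold.

We regard walks and polygons as sets of edges, and call them open if all their sites are open. For a finite union $\Gamma$ of site-disjoint paths and polygons, let $|\Gamma|$ be its number of edges. Let $m(\Gamma)$ count the lattice edges outside $\Gamma$ that join two of its sites, and let $s(\Gamma)$ count the sites where two collinear edges of $\Gamma$ meet. The model is
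$$
w(\Gamma)=\omega^{m(\Gamma)}\eta^{s(\Gamma)},\qquad Z_n=\sum_\gamma w(\gamma),\qquad P_n(\gamma)=\frac{w(\gamma)}{Z_n},\tag{1}
$$
where $\gamma=(\gamma_0,\dots,\gamma_n)$ runs over open self-avoiding walks from the origin. Thus $P_n$ is the quenched measure, normalised separately for each configuration of impurities. We measure size by the radius of gyration,
$$
R_g^2=\frac1{n+1}\sum_{i=0}^n|\gamma_i-\bar\gamma|^2,
$$
where $\bar\gamma$ is the centre of mass.

Throughout, $\omega,\eta>0$ and $p_1\in(p_c,1)$ are fixed, and $p\in[p_1,1)$. The positive constants $c$ and $C$ may change from line to line and depend only on $\omega,\eta,p_1$. We always assume that $n$ exceeds a constant of the same kind.

The logarithm of $w$ is a sum of bounded terms attached to sites, and adding one edge changes at most eight of them. Hence there is a constant $\kappa$ such that
$$
|\log w(\Gamma)-\log w(\Gamma')|\le\kappa\,|\Gamma\triangle\Gamma'|.\tag{2}
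$$
Also, $w(\Gamma\cup\Gamma')=w(\Gamma)w(\Gamma')$ if no site of $\Gamma$ is equal or adjacent to a site of $\Gamma'$. Deleting the last $j$ steps of a walk gives
$$
Z_{n+j}\le(3e^\kappa)^jZ_n.\tag{3}
$$

Two sites are $*$-adjacent if they are corners of a common plaquette. We need the following standard fact [11]: at any fixed density above $p_c$, the probability that a given site lies in a closed $*$-cluster of at least $N$ sites decays exponentially in $N$. Put
$$
h=\lceil(\log n)^2\rceil .
$$
Let $\mathcal G$ be the event that every finite $*$-connected set $S$ that meets $[-5n,5n]^2$ and has $|S|\ge h$ contains at least $\varepsilon|S|$ open sites.

**Lemma 1.** *For a suitable constant $\varepsilon>0$, we have $\mathbb P(\mathcal G^c)\le Cn^2e^{-ch}$.*

*Proof.* We use the usual sprinkling argument. Fix $p_0\in(p_c,p_1)$ and close each open site independently with probability $1-p_0/p$, which is at least $\sigma=1-p_0/p_1$. The result is percolation at density $p_0$.

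Suppose that a site $x$ lies in a $*$-connected set of $N$ sites, fewer than $\varepsilon N$ of them open. With conditional probability at least $\sigma^{\varepsilon N}$ the whole set becomes closed. Such a set therefore exists with probability at most $C\sigma^{-\varepsilon N}e^{-cN}$. Take $\varepsilon$ small and sum over $x$ and $N\ge h$. ∎

On $\mathcal G$, every $*$-connected set $S$ meeting $[-5n,5n]^2$ satisfies
$$
|S|\le h+\varepsilon^{-1}\,\#\{\text{open sites of }S\}.\tag{4}
$$

We next construct the curves along which the polymer will be cut. Call the centre of a plaquette a *cell*. The *radial lattice* has the sites and cells as its nodes, each cell being joined by straight segments to its four corners. It is planar, and the sites on a radial path form a $*$-connected set. For a radial path $I$, let $\|I\|$ be the number of open sites on it other than its endpoints.

A *noose* is a simple cycle $X$ in the radial lattice. It meets the square lattice only at sites, so each lattice edge lies either inside or outside it. We call $X$ *taut* if it has no short cuts in the following sense. Whenever two nodes of $X$ are joined by a radial path $I$ with $\|I\|\le3$, one of the two arcs $X'$ of $X$ between them has $\|X'\|\le\|I\|$.

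**Lemma 2.** *There is a constant $A\ge1$ such that, with $H=Ah$, the following holds on $\mathcal G$. Let $Q\subset[-4n,4n]^2$ be a compact convex set of perimeter $\ell$ that contains a disc of radius $2H$. Then there is a taut noose $X$ such that:*

1. *$X$ has at most $C\ell$ nodes;*
2. *$X$, and every radial path that starts on $X$ and contains at most five open sites, lies within distance $H$ of $\partial Q$;*
3. *points of $Q$ farther than $H$ from $\partial Q$ are inside $X$, and points farther than $H$ from $Q$ are outside $X$.*

*Proof.* The constants $C$ in this proof do not depend on $A$. Let $z$ be the centre of the disc. Take a closed radial walk $X_0$ of at most $C\ell$ steps that stays within distance $3$ of $\partial Q$ and winds once around $z$.

For a site $x$, let $d(x)$ be the least number of open sites, endpoints included, on a radial path from $x$ to $X_0$. Give each open site the cost
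$$
\phi(x)=(5/4)^{d(x)/8},
$$
and give all other nodes cost zero. Consider closed radial walks that stay within distance $H$ of $\partial Q$ and have odd winding number around $z$. Let $X$ minimise the total cost among them, counted with multiplicity. Every such walk contains a simple cycle of odd winding number, so we may take $X$ to be a noose. It surrounds the disc of radius $H$ about $z$, and (3) of the statement follows.

Comparison with $X_0$ shows that $X$ has cost at most $C\ell$. It therefore has at most $C\ell$ open sites, and (4) gives the first claim.

Each open site $x$ of $X$ has $d(x)\le C\log\ell\le h$, so by (4) it lies within $Ch$ of $\partial Q$. The noose has at least $h$ sites, and any $h$ consecutive ones include an open site. Hence all of $X$ lies within $Ch$ of $\partial Q$. By (4) again, the same is true, with a larger $C$, of every radial path from $X$ containing at most five open sites. Choosing $A$ larger than this last constant gives the second claim.

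To prove tautness, let $I$ join nodes $u,v$ of $X$, with $k=\|I\|\le3$. Let $X_1,X_2$ be the two arcs between $u$ and $v$. One of the closed walks $I\cup X_1$ and $I\cup X_2$ has odd winding number, say the first. By the second claim it competes in the minimisation. So the interior of $X_2$ costs no more than the interior of $I$.

Suppose that $\|X_2\|\ge k+1$. This is impossible if $k=0$. Otherwise consider the first $k+1$ interior open sites of $X_2$, starting from $u$. Each is joined to each interior open site of $I$ by a radial path containing at most $8$ open sites. Each therefore costs at least $4/5$ of the largest cost in the interior of $I$. Since $\frac45(k+1)>k$ for $k\le3$, this is a contradiction. ∎

We fix one such noose for each $Q$ and each configuration of impurities. Let $\Gamma^{\rm in}$ and $\Gamma^{\rm out}$ be the edges of $\Gamma$ inside and outside $X$. After the edges incident to sites of $X$ are deleted, these two parts have no equal or adjacent sites. Thus (2) gives
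$$
|\log w(\Gamma)-\log w(\Gamma^{\rm in})-\log w(\Gamma^{\rm out})|\le C\ell.\tag{5}
$$

The next lemma reconnects strands that have been cut along a taut noose, however many of them there are.

**Lemma 3 (rewiring).** *In the setting of Lemma 2, let $U$ be the closed inside or the closed outside of $X$. Let $\Sigma$ be a non-empty finite union of site-disjoint open paths with no edge in $U$. Suppose that either*

*(a) all endpoints of these paths lie on $X$, or*

*(b) two endpoints, belonging to different paths, are marked, and all the others lie on $X$.*

*Then $\Sigma$ can be completed to an open polygon in case (a), and to an open self-avoiding path between the marked endpoints in case (b). The completion adds at most $C\ell$ edges. They lie in $U$, and their endpoints are within distance $H$ of $\partial Q$.*

*Proof.* **Pairing the ends.** Call the unmarked endpoints *terminals* and number them $1,\dots,2q$ in order around $X$. In case (b), join the marked endpoints by a virtual edge. The paths then pair up the terminals.

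Adding the pairs $\{2j-1,2j\}$ produces a collection of cycles. Choose one added pair in each cycle, with indices $j_1<\dots<j_b$. Replace the chosen pairs by
$$
\{2j_i,\;2j_{i+1}-1\},\qquad i=1,\dots,b,\qquad j_{b+1}=j_1 .
$$
This opens each cycle and joins it to the next, leaving a single cycle. Call the $q$ resulting pairs *links*. It suffices to realise the links by disjoint open paths in $U$ that meet $\Sigma$ only at their own terminals.

Drawn as chords of a disc, the links do not cross. The regions they define are the vertices of a tree $\mathcal T$ whose edges are the links. Let $o$ be the region bordering the arcs from $2j_i-1$ to $2j_i$. Every vertex of $\mathcal T$ is within distance $2$ of $o$, so $\mathcal T$ has diameter at most $4$.

Label each non-terminal node $v$ of $X$ by the region $g(v)$ that it borders. As we go around $X$, the label changes only at terminals, where it moves along the corresponding edge of $\mathcal T$.

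**Extending the labels.** Call a site *blocked* if it lies on both $X$ and $\Sigma$ but is not a terminal. Call it *usable* if it is open and not blocked. For cells $f,f'$, let $\rho(f,f')$ be the least number of usable sites on a radial path between them. This is a pseudometric. We claim that cells of $X$ satisfy
$$
d_{\mathcal T}\big(g(f),g(f')\big)\le\rho(f,f').\tag{6}
$$

To see this, cut an optimal path at its blocked sites. Each piece $I$ joins two labelled nodes of $X$ and has $\|I\|$ usable sites. If $\|I\|\ge4$, the labels of its ends are within distance $\|I\|$ because of the diameter of $\mathcal T$. If $\|I\|\le3$, tautness gives an arc between its ends containing at most $\|I\|$ terminals, with the same conclusion. Summing over the pieces proves (6).

Let $\mathcal N$ be the set of cells within $\rho$-distance $1$ of a cell of $X$. Consider a path realising this distance, from its last visit to $X$ onwards. It shows that each corner of a cell in $\mathcal N$ is reached from $X$ by a radial path with at most one interior open site. By Lemma 2 these corners lie within $H$ of $\partial Q$.

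There are at most $C\ell$ such corners. Indeed, for a $*$-connected set $S$, let $S^+$ be the set of sites reached from $S$ by $*$-paths whose interior sites are closed. Applying (4) to the union of $S$ with the adjacent closed clusters gives $|S^+|\le C(|S|+h)$. The corners in question lie in $S^{++}$, where $S$ is the set of corners of the cells of $X$.

Give the label $o$ to all cells outside $\mathcal N$. This preserves (6), since every label is within distance $2$ of $o$. Now label the remaining cells one at a time. For a new cell $f$, consider the balls in $\mathcal T$ of radius $\rho(f,f')$ about $g(f')$, where $f'$ runs over the labelled cells. They intersect pairwise, by (6) and the triangle inequality. Pairwise intersecting subtrees of a finite tree have a common vertex, which we take as $g(f)$. In the end (6) holds for all cells.

**Finding the paths.** For a link $e$, let $E_e$ consist of the lattice edges in $U$ whose two adjacent cells are labelled by the two ends of $e$ in $\mathcal T$. Every such edge borders a cell of $\mathcal N$.

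By (6), the four cells around a site have pairwise equal or adjacent labels. They therefore carry at most two labels, and only one if the site is not usable. It follows that the sets $E_e$ contain only usable sites and are site-disjoint for different $e$.

Colour each cell according to the component of $\mathcal T-e$ containing its label. Then $E_e$ is the set of edges in $U$ that separate the two colours. A site in the interior of $U$ has even degree in $E_e$. A site on $X$ has odd degree exactly when its two neighbouring cells along $X$ have different colours, that is, exactly when it is a terminal of $e$.

Thus the finite graph $E_e$ has precisely two vertices of odd degree, and so contains a path between them. Every site of $\Sigma$ in $U$ is blocked or is a terminal, and each terminal belongs to the set $E_e$ of its own link. These paths therefore have all the required properties. ∎

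## 3 Phase diagram

Our main result bounds the monomer density everywhere in the $(\omega,\eta)$ plane.

**Theorem 1.** *Fix $\omega,\eta>0$ and $p_1\in(p_c,1)$. There are constants $C_0$ and $n_0$ such that, for all $p\in[p_1,1)$ and $n\ge n_0$, the following holds with $\mathbb P$-probability at least $1-n^{-2}$. If $Z_n>0$, then for every integer $r\ge(\log n)^{200}$,*
$$
P_n\!\left(\text{some }r\times r\text{ square contains more than }\frac{C_0\,r^2}{\sqrt{(1-p)\log\log r}}\text{ monomers}\right)\le e^{-r^{9/5}}.\tag{7}
$$

**Corollary 1.** *Let $p\in[p_1,1)$. For almost every configuration of impurities in which the origin belongs to the infinite open cluster, and for all sufficiently large $n$,*
$$
P_n\!\left(R_g^2< c\,n\sqrt{(1-p)\log\log n}\right)\le e^{-n^{9/10}}.\tag{8}
$$
*In particular, the thermal average of $R_g^2/n$ tends to infinity.*

The proof moves monomers from unfavourable boxes to typical boxes of the same size. We first choose a chemical potential at which a typical box can pay for its own connection to the polymer. We then show that unfavourable boxes are nearly empty and that they cover most of the lattice.

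Call an integer $L$ *admissible* if $h^3\le L\le n^{1/10}$. An *$L$-box* is a translate of $\{0,\dots,L-1\}^2$ by a vector in $L\mathbb Z^2$. For an $L$-box $B$ meeting $[-n,n]^2$, let $Q_B$ be the concentric square whose sides are at distance $2H$ from the outermost rows and columns of $B$. Let $X_B$ be its noose.

The *core* of $B$ consists of the sites farther than $4H$ from those rows and columns. Edges at sites of the core lie inside $X_B$, and all rewiring at $X_B$ takes place within $B$. The core omits at most $CHL\le L^{3/2}$ sites of $B$.

For any $L$-box define
$$
F(B,t)=\log\Big(1+\sum_{\pi}w(\pi)e^{t|\pi|}\Big),\tag{9}
$$
where $\pi$ runs over the open polygons in $B$. This is non-negative and depends only on the impurities in $B$. Put $T=\kappa+2$. There are at most $L^24^j$ polygons of length $j$ in $B$, so $F(B,t)\le CL^2$ for $|t|\le T$.

**Lemma 4.** *Fix $K\ge1$ and let $n$ be large in terms of $K$. For each admissible $L$ there is a $t_L\in[-T,T]$ such that $\mathbb E F(B,t_L)=KL$.*

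*Proof.* The bound on the number of polygons gives $F(B,-T)\le C\log L<KL$.

For the other direction, take $B$ to contain the origin and work on $\mathcal G$. Every strip of $h$ consecutive rows of $B$ has an open left-to-right crossing, since otherwise a closed $*$-path would cross it vertically. Take crossings of at least $L/(2h)$ disjoint strips through the core. Their edges inside $X_B$ form disjoint paths ending on $X_B$, of total length at least $L^2/(4h)\ge L^{5/3}/4$.

Lemma 3(a) completes these paths to a polygon in $B$, so $F(B,T)\ge L^{5/3}/2$. As $\mathbb P(\mathcal G)\ge1/2$, we get $\mathbb EF(B,T)>KL$. Continuity in $t$ finishes the proof. ∎

When $L$ is given, write $\tilde w(\Gamma)=w(\Gamma)e^{t_L|\Gamma|}$ and $\tilde Z_j=e^{t_Lj}Z_j$. Since $|t_L|\le T$, the bounds (2), (3) and (5) hold for these quantities with constants independent of $K$.

Let $\mathcal H$ be the event that
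$$
\sum_{i=1}^jF(B_0+2iL\mathbf e,\,t_L)\ge\tfrac12KLj\qquad\text{for }L^3\le j\le n,\tag{10}
$$
for every admissible $L$, every $L$-box $B_0$ meeting $[-n,n]^2$, and each of the four unit lattice vectors $\mathbf e$. The summands are independent, lie in $[0,CL^2]$ and have mean $KL$. By Hoeffding's inequality each instance of (10) fails with probability at most $e^{-cj/L^2}\le e^{-cL}$. Hence
$$
\mathbb P(\mathcal H^c)\le Cn^4e^{-ch^3}.
$$

The next lemma shows that a row of typical boxes can absorb a prescribed number of monomers without loss of weight.

**Lemma 5.** *If the constant $K$ is large enough, then on $\mathcal G\cap\mathcal H$, for every admissible $L$,*
$$
\tilde Z_{n-k}\le\tilde Z_n\qquad\text{whenever }L^6\le k\le n/2 .
$$

*Proof.* The constants $c$, $C$ and $C_1$ in this proof do not depend on $K$.

**Choice of boxes.** For each walk of length $n-k$, choose a site $x_0$ of largest supremum norm and a direction $\mathbf e$ with $x_0\cdot\mathbf e=\|x_0\|_\infty$. Self-avoidance gives $\|x_0\|_\infty\ge\sqrt n/4$. The pair $(x_0,\mathbf e)$ divides the walks into at most $4(2n+1)^2$ classes. Fix a class, let $\tilde Z^*$ be its contribution to $\tilde Z_{n-k}$, and suppose that $\mathbf e$ points to the right.

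Let $B_0$ be the $L$-box containing $x_0$. Put $B_i=B_0+2iL\mathbf e$ and $F_i=F(B_i,t_L)$. Call $i\ge1$ *useful* if $F_i\ge L$. For each useful $i$ there is a length $N_i\le L^2$ such that the open polygons of that length in $B_i$ have total $\tilde w$-weight at least $e^{F_i}/(2L^2)$. This weight is also at most $L^2C^{N_i}$, so $N_i\ge cF_i$. Put $N_i=0$ for the other indices.

**Attaching one polygon.** We attach a polygon of length $N_i$ from each useful box in turn, using only indices $i\le\lceil k/L\rceil$. Suppose that the current walk $\gamma$ has a rightmost site $x$ within $10H$ of $B_{i'}$. Here $i'$ is the last index used, or $0$ at the start. Let $\pi$ be a polygon in the next useful box $B_i$, and let $y$ be a leftmost site of $\pi$.

The segment $[x,y]$ has length at most $CL(i-i')$ and slope at most $2$ in absolute value. Let $Q$ be its closed $2H$-neighbourhood, with noose $X$. The inside of $X$ contains the edges at $x$ and $y$, and lies within $3H$ of the segment. It does not contain the origin.

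By the bound on the slope, a point within $3H$ of the segment that is not to the right of $x$ lies within $10H$ of $x$. The corresponding statement holds at $y$. So the edges of $\gamma\cup\pi$ inside $X$ all lie within $10H$ of $x$ or $y$. These two discs contain at most $CH^2\le L$ lattice edges.

Erase the edges of $\gamma\cup\pi$ inside $X$. Part of $\pi$ remains, because $N_i\ge cL>CH^2$. Mark the origin. Also mark the last site of $\gamma$ if it is strictly outside $X$, and otherwise mark an endpoint of a remaining piece of $\pi$. Lemma 3(b) now gives a single walk $\gamma'$ from the origin, with
$$
|\gamma'\triangle(\gamma\cup\pi)|\le C_1L(i-i').\tag{11}
$$

A rightmost site of $\gamma'$ either belongs to $\pi$ or lies within $10H$ of $y$, so the construction can be repeated. The pair $(\gamma,\pi)$ is determined by $\gamma'$, the sites $x,y$ and the erased edges. Each $\gamma'$ therefore arises from at most $Cn^42^L\le e^L$ pairs.

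**Matching the length.** By (10), for $L^3\le j\le n$,
$$
\sum_{\substack{i\le j\\ i\text{ useful}}}F_i\ge(K/2-1)Lj,\qquad\text{and hence}\qquad\sum_{i\le j}N_i\ge(C_1+1)Lj
$$
if $K$ is large. Let $j$ be the least positive integer with $\sum_{i\le j}N_i-C_1Lj\ge k$. Then $L^4\le k/L^2\le j\le\lceil k/L\rceil$.

Attach polygons from all useful boxes with $i\le j$. By (11) and the minimality of $j$, the final length lies between $n$ and $n+L^2+2C_1Lj\le n+CLj$. Sum over the original walk and the polygons. We use (2) and (11) for the weights, the bound above for the multiplicities, and (3) to remove the excess length. This gives
$$
\tilde Z^*\,e^{(K/2-1)Lj}(2L^2)^{-j}\le e^{CLj}\tilde Z_n .
$$
For a large enough constant $K$ it follows that $\tilde Z^*\le e^{-L}\tilde Z_n$. There are fewer than $e^L$ classes, which proves the lemma. ∎

We now fix $K$. For $M\ge1$, call an $L$-box *poor* if
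$$
F(B,\,t_L+M/L)\le2KL .\tag{12}
$$
A poor box gains little free energy even at a raised chemical potential. The next lemma is the step that requires $p<1$. Its bound is independent of $L$ because the lattice is two-dimensional.

**Lemma 6.** *An $L$-box is poor with probability at least*
$$
\alpha=\tfrac14e^{-M^2/(1-p)} .
$$

*Proof.* Keep each open site of $B$ open with probability $e^{-M/L}$, independently. The result is percolation at density $p'=pe^{-M/L}$, with law $\mathbb P'$. An open polygon $\pi$ survives with probability $e^{-M|\pi|/L}$, which cancels the increase in chemical potential. Jensen's inequality therefore gives
$$
\mathbb E'F(B,t_L+M/L)\le\mathbb EF(B,t_L)=KL .
$$
Since $F\ge0$, Markov's inequality gives $\mathbb P'(B\text{ is poor})\ge1/2$.

For the two measures restricted to $B$, the bound $p-p'\le pM/L$ yields
$$
\mathbb E\Big[\Big(\frac{d\mathbb P'}{d\mathbb P}\Big)^2\Big]=\Big(1+\frac{(p-p')^2}{p(1-p)}\Big)^{L^2}\le e^{M^2/(1-p)} .
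$$
The Cauchy–Schwarz inequality now gives $\frac14\le\mathbb P(B\text{ is poor})\,e^{M^2/(1-p)}$. ∎

Say that a walk *crowds* an $L$-box if it has at least $2DL^2/M$ monomers in it. Here $D\ge1$ is a constant chosen in the next lemma.

**Lemma 7.** *For a large enough constant $D$, the following holds on $\mathcal G\cap\mathcal H$ when $Z_n>0$. Let $L$ be admissible, let $1\le M\le\sqrt L$, and let $J$ be an integer with $J\ge L^5$ and $JL^2\le n/2$. Then*
$$
P_n(\gamma\text{ crowds at least }J+2\text{ poor }L\text{-boxes})\le e^{-2LJ}.
$$

*Proof.* At least $J$ of these boxes contain neither end of the walk. Fix a set $\mathcal B$ of $J$ poor boxes meeting $[-n,n]^2$. Consider a walk $\gamma$ that crowds each of them and has neither end in any of them.

For $B\in\mathcal B$, let $\gamma^B$ be the set of edges of $\gamma$ inside $X_B$. The core of $B$ holds at least $2DL^2/M-L^{3/2}\ge DL^2/M$ monomers, so
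$$
DL^2/M\le|\gamma^B|\le L^2 .
$$

We rewire on both sides of each noose. Lemma 3(a), with $U$ the outside of $X_B$, completes $\gamma^B$ to a polygon $\pi_B$ in $B$. Separately, for one box after another, erase $\gamma^B$ from the walk and apply Lemma 3(b) with $U$ the inside of $X_B$. This produces a walk $\gamma'$ with the same ends as $\gamma$ and of length $n-k$, where
$$
L^6\le JL\le J(DL^2/M-CL)\le k\le JL^2\le n/2 .
$$

The map $\gamma\mapsto(\gamma',(\pi_B)_{B\in\mathcal B})$ is injective. Indeed, $\gamma$ agrees with $\gamma'$ outside all the nooses and with $\pi_B$ inside $X_B$. By (2) and (5),
$$
\tilde w(\gamma)\le e^{CLJ}\,\tilde w(\gamma')\prod_{B\in\mathcal B}\tilde w(\pi_B),
$$
with $C$ independent of $D$. Since $B$ is poor, its open polygons satisfy
$$
\sum_{|\pi|\ge DL^2/M}\tilde w(\pi)\le e^{-DL}\,e^{F(B,t_L+M/L)}\le e^{(2K-D)L}.
$$

For each of the at most $n$ values of $k$, Lemma 5 bounds the sum over $\gamma'$ by $\tilde Z_n$. There are at most $(2n+1)^{2J}$ choices of $\mathcal B$. The probability in question is therefore at most
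$$
n(2n+1)^{2J}e^{(C+2K-D)LJ}\le e^{(C+2K+1-D)LJ}.
$$
Take $D=C+2K+3$. ∎

Poor boxes of a single size may be rare, so we combine many sizes.

*Proof of Theorem 1.* Take $C_0=8D+14$. For a given $r$ put
$$
M=\tfrac12\sqrt{(1-p)\log\log r}.
$$
The threshold in (7) is then $(4D+7)r^2/M$. The event is empty if $M<1$ or $r^2/M>n+1$. We may therefore assume that $M\ge1$ and $r^2/M\le n+1$, which implies $r\le n$.

**Choice of scales.** Lemma 6 gives $\alpha=\frac14(\log r)^{-1/4}$. Define
$$
b=\lceil M/\alpha\rceil\le(\log r)^{1/3},\qquad L_j=b^j\lceil r^{1/20}\rceil\quad(0\le j\le b).
$$
Since $b^b\le\exp((\log r)^{2/3})$, we have $h^3\le L_0\le L_b\le r^{1/10}$. All these scales are admissible and satisfy $M\le\sqrt{L_j}$. Their grids of boxes are nested.

**Covering by poor boxes.** For an $L_j$-box $B$, let $u(B)$ be the fraction of its sites that lie in no poor box of the scales $L_0,\dots,L_j$. This depends only on the impurities in $B$. Write $u_j=\mathbb E u(B)$.

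For $j\ge1$, let $\bar u$ be the average of $u$ over the $b^2$ boxes of scale $L_{j-1}$ in $B$. Then $u(B)=\bar u$ unless $B$ is poor, in which case $u(B)=0$. Independence gives $\mathbb E|\bar u-u_{j-1}|\le1/b$. Hence
$$
u_j=u_{j-1}-\mathbb E\big[\bar u\,\mathbf 1_{\{B\text{ poor}\}}\big]\le(1-\alpha)u_{j-1}+1/b .
$$
Iterating from $u_0\le1$,
$$
u_b\le e^{-\alpha b}+\frac1{\alpha b}\le\frac2M .\tag{13}
$$

Let $\Lambda$ be an $r\times r$ square, and let $\Lambda'$ be the union of the $L_b$-boxes that meet it. Then $|\Lambda'|\le2r^2$, and $\Lambda'$ consists of at least $r^{9/5}$ independent boxes. By (13) and Hoeffding's inequality, poor boxes cover all but $6r^2/M$ sites of $\Lambda'$, except with probability at most $\exp(-2r^{9/5}/M^2)\le e^{-r}$.

Take a union bound over all relevant $r$ and all squares meeting $[-n,n]^2$. With probability at least $1-n^{-2}$, all these covering estimates hold together with $\mathcal G$ and $\mathcal H$. We now work on this event.

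**Counting monomers.** At scale $L_j$ put $J_j=\lceil r^{9/5}/L_j\rceil$. Then $J_j\ge L_j^5$ and
$$
\sum_{j=0}^b(J_j+2)L_j^2\le4(b+1)r^{19/10}\le\frac{r^2}{4M}\le\frac n2 .\tag{14}
$$
Lemma 7 therefore applies at every scale. Except with $P_n$-probability at most $(b+1)e^{-2r^{9/5}}\le e^{-r^{9/5}}$, the walk crowds fewer than $J_j+2$ poor $L_j$-boxes for every $j$.

Take such a walk and any square $\Lambda$ meeting $[-n,n]^2$. The maximal poor boxes in $\Lambda'$ are disjoint. Those that are not crowded contain at most $(2D/M)|\Lambda'|\le4Dr^2/M$ monomers in total. Those that are crowded contain at most $r^2/M$, by (14). At most $6r^2/M$ sites of $\Lambda'$ remain. So $\Lambda$ contains at most $(4D+7)r^2/M$ monomers. ∎

*Proof of Corollary 1.* If the origin lies in the infinite cluster, then $Z_n>0$ for every $n$. By the Borel–Cantelli lemma, (7) almost surely holds for all large $n$. Take
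$$
r=\big\lfloor c_1\sqrt n\,\big((1-p)\log\log n\big)^{1/4}\big\rfloor .
$$
For large $n$ we have $r\ge\sqrt n$ and $\log\log r\ge\frac12\log\log n$. If $c_1$ is a small enough constant, the threshold in (7) is at most $n/2$.

Except with probability at most $e^{-n^{9/10}}$, at least half of the monomers then lie outside an $r\times r$ square centred within distance $1$ of $\bar\gamma$. Each of these is at distance at least $r/3$ from $\bar\gamma$, so $R_g^2\ge r^2/18$. ∎

## 4 Conclusion

We have proved that the semi-stiff ISAW on the diluted square lattice has no collapsed phase for any $p_c<p<1$. With high probability, a long chain contains neither a crystalline nor a globular domain of positive density on scales above a power of $\log n$. There is thus no transition into a phase of size $\sqrt n$. The case $\eta=1$ gives the same conclusion for the ordinary ISAW.

Theorem 1 leaves room for dense clusters on small scales, such as those seen in [3, 4]. Because its constants are uniform as $p\to1$, it also bounds the length at which collapse must fail. With high probability, the density on the scale $\sqrt n$ is below $\delta$ once
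$$
n\ge\exp\exp\big(C/((1-p)\delta^2)\big).
$$
This is only an upper bound, and it neither confirms nor refutes the crossover variable $n(1-p)$ proposed in [3].

We have not determined the limiting anisotropy of the chain or its end-to-end distance, nor excluded singularities of the free energy unrelated to collapse. The bound (8) gives a diverging correction to $R_g^2\sim n$, but it does not show that the size exponent is strictly larger than $1/2$. Establishing such an exponent is the natural next problem.
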